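\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gi}{\gamma_{-\infty}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[The inverse Gaussian maximal theorem]{A short proof of the maximal theorem\\ in a nonsymmetric inverse Gaussian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruno, Casarino, Ciatti and Sj\"ogren showed that the maximal operator of a nonsymmetric inverse Ornstein--Uhlenbeck semigroup is of weak type $(1,1)$ for the inverse Gaussian measure. We give a short proof which treats all times together and needs neither a local--global splitting nor a covering argument. The maximal function is bounded pointwise by the ergodic maximal function plus a weighted Green potential, and the potential is estimated by integrating by parts. The sharp logarithmic gain for large times follows in the same way.
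\end{abstract}

\maketitle

\section{Introduction}

Harmonic analysis for the inverse Gaussian measure began with the thesis of F.~Salogni \cite{Salogni}, who proved the weak type $(1,1)$ of the maximal operator of the semigroup generated by $\frac12\Delta+\langle x,\nabla\rangle$. T.~Bruno \cite{Bruno} later gave another argument for the global part of this maximal operator. Both works concern a symmetric semigroup.

The nonsymmetric theory starts from two real $n\times n$ matrices $Q$ and $B$, where $Q$ is symmetric and positive definite and the spectrum of $B$ lies in the open left half-plane. Put
\[
Q_t=\int_0^t e^{sB}Qe^{sB^*}\,ds,\quad 0<t\le\infty,
\qquad R(x)=\tfrac12\langle Q_\infty^{-1}x,x\rangle .
\]
The inverse Ornstein--Uhlenbeck operator and the inverse Gaussian measure are
\[
\cA=\tfrac12\tr(Q\nabla^2)-\langle Bx,\nabla\rangle,
\qquad
d\gi(x)=(2\pi)^{\frac n2}(\det Q_\infty)^{\frac12}\,e^{R(x)}\,dx .
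\]
We write $\cH_t=e^{t\cA}$ and $\cH_*f=\sup_{t>0}|\cH_tf|$.

T.~Bruno, V.~Casarino, P.~Ciatti and P.~Sj\"ogren \cite{BCCS} proved that $\cH_*$ is of weak type $(1,1)$ with respect to $\gi$. They split the operator into four pieces, according as the kernel is local or global and the time small or large. For the global part and small times, they decompose the kernel dyadically and apply the recursive ``forbidden zones'' construction of \cite{Sjogren,CCS} in polar coordinates adapted to $B$. Large times are handled by a further geometric argument.

\medskip

In this note all these steps are replaced by the pointwise inequality
\begin{equation}\label{key}
\cH_*f(x)\lesssim \cM f(x)+(1+|x|^2)\,\cG f(x),\qquad f\ge0,
\end{equation}
where
\[
\cM f=\sup_{T>0}\frac1T\int_0^T\cH_tf\,dt,
\qquad
\cG f=\int_0^\infty\cH_tf\,dt .
\]
This inequality comes from differentiating the kernel once in $t$. The first term is covered by the maximal ergodic theorem. For the second, we test the inequality $-\cA\,\cG f\le f$ against a truncation of the weighted potential. The skew-symmetric part of the drift drops out of the resulting energy, and a Hardy inequality for $\gi$ supplies exactly the factor $1+|x|^2$. Apart from the ergodic theorem, the only theorem we quote is Marcinkiewicz interpolation.

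\smallskip

Each ingredient has a history. The comparison of a maximal operator with ergodic averages is due to E.~M.~Stein \cite[pp.~48--49]{Stein} and Stein and J.-O.~Str\"omberg \cite{SS}; see \cite{SpSt} for a recent development. Our bound for the time derivative of the kernel is an elementary instance of the differential Harnack inequality of P.~Li and S.-T.~Yau \cite{LY}. Truncations are the standard test functions for elliptic equations with $L^1$ data, as in \cite{BG}, and dividing by a superharmonic weight is Doob's transform. The invariance of $\gi$ was shown in \cite[Proposition 3.1]{BCCS2}, and we verify it again below. Weak type estimates for the Riesz transforms of $\cA$ are obtained in \cite[Section 6.3]{BS}. What we add is the reduction \eqref{key} and the weighted estimate for $\cG$ that matches it.

\subsection*{Structure of the paper}
Section~\ref{s:frame} collects the formulae we need, and Section~\ref{s:main} states the results. In Section~\ref{s:time} the kernel is compared with its time averages, and Section~\ref{s:green} deals with the Green potential. The proofs are concluded in Section~\ref{s:end}.

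\subsection*{Notation}
The positive constants $c$ and $C$, and those implicit in $\lesssim$, $\gtrsim$ and $\simeq$, depend only on $n$, $Q$ and $B$. We abbreviate the norm of $L^1(\gi)$ to $\|\cdot\|_1$, and set
\[
w(x)=4+|x|^2 .
\]

\section{The inverse Gaussian framework}\label{s:frame}

\subsection{Preliminaries}
The substitution $x=Q_\infty^{1/2}x'$ replaces $Q$ by $Q_\infty^{-1/2}QQ_\infty^{-1/2}$, $B$ by $Q_\infty^{-1/2}BQ_\infty^{1/2}$, and $Q_\infty$ by the identity. We may therefore assume in all proofs that $Q_\infty=I$. Then $R(x)=|x|^2/2$, and $d\gi$ is a constant multiple of $e^{R}dx$.

Integrating the derivative of $e^{sB}Qe^{sB^*}$ over $(0,\infty)$ gives the first of the identities
\begin{equation}\label{lyap}
B+B^*=-Q,\qquad Q_t=I-e^{tB}e^{tB^*},\qquad \dot Q_t=Q+BQ_t+Q_tB^*,
\end{equation}
where the dot denotes $d/dt$. The other two follow from the first. Since $Q_t$ is increasing, and $Q_t\ge ct\,I$ for $t\le1$, we also have
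\begin{equation}\label{Qinv}
\|Q_t^{-1}\|\lesssim 1+1/t,\qquad t>0.
\end{equation}
By \eqref{lyap}, $\cA v=-e^{-R}\dive(e^RB^*\nabla v)$. Hence, if $v$ is smooth and $\varphi$ is Lipschitz with compact support,
\begin{equation}\label{green}
\int\varphi\,\cA v\,d\gi=\int\langle\nabla v,B\nabla\varphi\rangle\,d\gi .
\end{equation}

\subsection{The inverse Mehler kernel}
Let $\gamma_t$ be the centered Gaussian probability measure with covariance $Q_t$. The semigroup is given by Kolmogorov's classical formula for a linear drift,
\begin{equation}\label{kolm}
\cH_tf(x)=\int f\big(e^{-tB}(x+y)\big)\,d\gamma_t(y)=\int M_t(x,u)f(u)\,du,
\end{equation}
where
\[
M_t(x,u)=\frac{e^{t\tr B}}{(2\pi)^{n/2}(\det Q_t)^{1/2}}
\exp\Big(-\tfrac12\big\langle Q_t^{-1}(x-e^{tB}u),\,x-e^{tB}u\big\rangle\Big).
\]
Set $\xi=Q_t^{-1}(x-e^{tB}u)=-\nabla_x\log M_t$. Using \eqref{lyap} and $e^{tB}u=x-Q_t\xi$, we find
\begin{equation}\label{ell}
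\begin{aligned}
\ell:=\partial_t\log M_t
&=\tr B-\tfrac12\tr(Q_t^{-1}\dot Q_t)+\tfrac12\langle\dot Q_t\xi,\xi\rangle+\langle Be^{tB}u,\xi\rangle\\
&=\tfrac12\langle Q\xi,\xi\rangle+\langle Bx,\xi\rangle-\tfrac12\tr(QQ_t^{-1}).
\end{aligned}
\end{equation}
The last expression equals $\cA_xM_t/M_t$, so this confirms that $\partial_tM_t=\cA_xM_t$.

\subsection{The ergodic maximal function}
We use the Hopf--Dunford--Schwartz theorem \cite[Lemma VIII.7.6]{DS} in the following form. \emph{Let $\mu$ be a $\sigma$-finite measure, and let $(S_t)$ be a strongly continuous semigroup on $L^1(\mu)$ whose operators are contractions for both the $L^1$ and the $L^\infty$ norm. Then $f\mapsto\sup_{T>0}|T^{-1}\int_0^TS_tf\,dt|$ is of weak type $(1,1)$, with an absolute constant.}

\begin{lemma}\label{l:erg}
For $0\le f\in L^1(\gi)$ and $\alpha>0$, one has $\gi\{\cM f>\alpha\}\lesssim\|f\|_1/\alpha$.
\end{lemma}

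\begin{proof}
Write $y=u-e^{tB^*}x$ and $P_t=I+e^{tB^*}Q_t^{-1}e^{tB}$. By \eqref{lyap}, $x-e^{tB}u=Q_tx-e^{tB}y$, and expanding the squares gives
\[
\big\langle Q_t^{-1}(x-e^{tB}u),\,x-e^{tB}u\big\rangle+|u|^2=|x|^2+\langle P_ty,y\rangle .
\]
Also $\det P_t=\det(I+Q_t^{-1}e^{tB}e^{tB^*})=1/\det Q_t$. Thus
\begin{equation}\label{dual}
e^{R(x)}M_t(x,u)=e^{R(u)}\,e^{t\tr B}\,\frac{(\det P_t)^{1/2}}{(2\pi)^{n/2}}\,e^{-\frac12\langle P_ty,y\rangle}.
\end{equation}
Since $dy=e^{t\tr B}dx$ for fixed $u$, the integral of \eqref{dual} in $x$ equals $e^{R(u)}$. This means that $\|\cH_tf\|_1=\|f\|_1$ for $f\ge0$. Together with \eqref{kolm}, it shows that $\cH_t$ is a contraction on $L^1(\gi)$ and on $L^\infty$.

If $0\le f\in C_c(\R^n)$, then $\cH_tf\to f$ pointwise as $t\to0$. The integrals are equal, so the convergence holds in $L^1(\gi)$. Strong continuity follows by density, and the ergodic theorem applies.
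\end{proof}

\section{The main results}\label{s:main}

The first statement is the main result of \cite{BCCS}, Theorem 3.1 there.

\begin{theorem}\label{t:main}
For all $f\in L^1(\gi)$ and $\alpha>0$,
\[
\gi\{x\in\R^n\colon\cH_*f(x)>\alpha\}\lesssim\frac{\|f\|_1}{\alpha}.
\]
Moreover, $\cH_*$ is bounded on $L^p(\gi)$ for $1<p\le\infty$.
\end{theorem}

We also recover the refinement for large times in \cite[Theorem 3.2]{BCCS}, as a consequence of a weighted inequality.

\begin{theorem}\label{t:large}
For $f\in L^1(\gi)$ and $\alpha>0$, let $E_\alpha(f)=\{\sup_{t>1}|\cH_tf|>\alpha\}$. Then
\begin{equation}\label{weighted}
\int_{E_\alpha(f)}(1+|x|)\,d\gi(x)\lesssim\frac{\|f\|_1}{\alpha}.
\end{equation}
If $\|f\|_1=1$ and $0<\alpha<1/2$, then
\begin{equation}\label{log}
\gi(E_\alpha(f))\lesssim\frac1{\alpha\sqrt{\log(1/\alpha)}}.
\end{equation}
This is sharp: for each sufficiently small $\alpha$, the reverse of \eqref{log} holds for some $f$ with $\|f\|_1=1$.
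\end{theorem}

\section{Time averages of the kernel}\label{s:time}

In this section $x$ and $u$ are fixed, and we write $M_t=M_t(x,u)$ and $w=w(x)$. All constants are independent of $x$ and $u$.

\begin{lemma}\label{l:first}
For every $t>0$,
\[
M_t\lesssim\Big(\frac1t+w\Big)\int_t^{2t}M_s\,ds .
\]
\end{lemma}

\begin{proof}
Since $Q$ is positive definite, \eqref{ell} and \eqref{Qinv} give
\begin{equation}\label{liyau}
\ell\ge c\,|\xi|^2-C\Big(\frac1t+w\Big).
\end{equation}
Let $\tau=(1/t+w)^{-1}$, so that $\tau\le t$. By \eqref{liyau}, $\partial_s\log M_s\ge-C/\tau$ for $s\ge t$. Hence $M_t\lesssim M_s$ for $t\le s\le t+\tau$, and it suffices to average over this interval.
\end{proof}

For large times, a second derivative improves the factor $w$ to $\sqrt w$. This is needed only for Theorem~\ref{t:large}.

\begin{lemma}\label{l:second}
For every $t\ge1$,
\[
M_t\lesssim\sqrt w\int_0^\infty M_s\,ds .
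\]
\end{lemma}

\begin{proof}
For $t\ge1/2$, the matrix $Q_t^{-1}$ and its derivative are bounded, and \eqref{lyap} yields
\[
\partial_t\xi=-Q_t^{-1}(\dot Q_t\xi+Be^{tB}u)=-Q_t^{-1}(Q\xi+Bx)-B^*\xi .
\]
Differentiating \eqref{ell} and then using \eqref{liyau}, we get $|\partial_t\ell|\lesssim|\xi|^2+w\lesssim|\ell|+w$. Therefore
\[
\partial_t^2M_t=(\ell^2+\partial_t\ell)\,M_t\ge(\ell^2-C|\ell|-Cw)\,M_t\ge-Cw\,M_t,\qquad t\ge1/2 .
\]
Now let $t\ge1$ and $\tau=w^{-1/2}\le1/2$. Integrating by parts twice, we obtain
\[
4\tau M_t=2\int_{-\tau}^{\tau}M_{t+s}\,ds-\int_{-\tau}^{\tau}(\tau-|s|)^2\,\partial_s^2M_{t+s}\,ds
\le(2+C)\int_{-\tau}^{\tau}M_{t+s}\,ds,
\]
and the lemma follows.
\end{proof}

\section{The Green potential}\label{s:green}

The following estimate will be used with $\theta=1$ for Theorem~\ref{t:main}, and with $\theta=1/2$ for Theorem~\ref{t:large}.

\begin{proposition}\label{p:green}
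Let $0\le\theta\le1$. For $0\le f\in L^1(\gi)$ and $\alpha>0$,
\[
\int_{\{w^\theta\cG f>\alpha\}}w^{1-\theta}\,d\gi\lesssim\frac{\|f\|_1}{\alpha}.
\]
\end{proposition}

We need two properties of the weight $h=w^{-\theta}$: it is superharmonic, and it admits a Hardy inequality.

\begin{lemma}\label{l:weight}
One has $\cA h\le0$. Further, if $\varphi$ is a real Lipschitz function with compact support, then
\begin{equation}\label{hardy}
\int w\,\varphi^2\,h\,d\gi\le64\int|\nabla\varphi|^2\,h\,d\gi .
\end{equation}
\end{lemma}

\begin{proof}
Since $2\langle Bx,x\rangle=-\langle Qx,x\rangle$ and $w\ge4$,
\[
\cA h=-\theta\,w^{-\theta-1}\Big[\tr Q+\Big(1-\frac{2(\theta+1)}w\Big)\langle Qx,x\rangle\Big]\le0 .
\]
Next,
\[
\dive(he^Rx)=\Big(n+|x|^2-\frac{2\theta|x|^2}w\Big)he^R\ge\frac w4\,he^R .
\]
Multiplying by $\varphi^2$ and integrating by parts, we get
\[
\frac14\int w\,\varphi^2\,h\,d\gi\le-2\int\varphi\,\langle x,\nabla\varphi\rangle\,h\,d\gi .
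\]
As $|x|\le\sqrt w$, the Cauchy--Schwarz inequality gives \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:green}]
Assume first that $0\le f\in C_c^\infty(\R^n)$. Fix $T<\infty$ and let $v=\int_0^T\cH_tf\,dt$. By \eqref{kolm}, the functions $\cH_tf=(f\circ e^{-tB})*\gamma_t$ with $0<t\le T$ form a bounded set in the Schwartz space. So $v$ is a Schwartz function, and
\[
-\cA v=f-\cH_Tf\le f .
\]
Write $v=hU$, so that $U=w^\theta v$ is smooth and vanishes at infinity. Define
\[
\varphi=\min\{(U-\alpha)_+,\alpha\},\qquad\psi=\tfrac12\varphi^2+\alpha\varphi .
\]
Both functions are nonnegative, Lipschitz and compactly supported. Almost everywhere outside the set $\{\alpha<U<2\alpha\}$ we have $\nabla\varphi=0$, and in this set $U=\varphi+\alpha$. Since $\nabla v=h\nabla U+U\nabla h$ and $B+B^*=-Q$, it follows that almost everywhere
\[
\langle\nabla v,B\nabla\varphi\rangle=-\tfrac12\,h\,\langle Q\nabla\varphi,\nabla\varphi\rangle+\langle\nabla h,B\nabla\psi\rangle .
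\]
We now use $0\le\varphi\le\alpha$, apply \eqref{green} to the pairs $(v,\varphi)$ and $(h,\psi)$, and then invoke both parts of Lemma~\ref{l:weight}:
\begin{align*}
\alpha\|f\|_1\ge-\int\varphi\,\cA v\,d\gi
&=\frac12\int\langle Q\nabla\varphi,\nabla\varphi\rangle\,h\,d\gi-\int\psi\,\cA h\,d\gi\\
&\gtrsim\int w\,\varphi^2\,h\,d\gi
\ \ge\ \alpha^2\int_{\{w^\theta v>2\alpha\}}w^{1-\theta}\,d\gi .
\end{align*}
As $T\to\infty$, the function $v$ increases to $\cG f$. Replacing $\alpha$ by $\alpha/2$, we obtain the proposition for this $f$.

For a general $f\ge0$, choose $0\le f_k\in C_c^\infty(\R^n)$ converging to $f$ in $L^1(\gi)$ and almost everywhere. Fatou's lemma gives $\cG f\le\liminf_k\cG f_k$. Thus each point of $\{w^\theta\cG f>\alpha\}$ belongs to $\{w^\theta\cG f_k>\alpha\}$ for all large $k$, and a second use of Fatou's lemma ends the proof.
\end{proof}

\section{Completion of the proofs}\label{s:end}

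Since $|\cH_tf|\le\cH_t|f|$, we may assume that $f\ge0$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Integrating the inequality of Lemma~\ref{l:first} against $f(u)\,du$, we get
\[
\cH_*f\lesssim\cM f+w\,\cG f,
\]
which is \eqref{key}. The first term satisfies the weak type $(1,1)$ estimate by Lemma~\ref{l:erg}, and the second by Proposition~\ref{p:green} with $\theta=1$. By \eqref{kolm}, $\cH_*$ is bounded on $L^\infty$, and the Marcinkiewicz theorem gives the remaining values of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Lemma~\ref{l:second} shows that $\sup_{t>1}\cH_tf\lesssim\sqrt w\,\cG f$. So \eqref{weighted} follows from Proposition~\ref{p:green} with $\theta=1/2$.

If $\|f\|_1=1$ and $\alpha<1/2$, let $\rho=\sqrt{\log(1/\alpha)}$. Then
\[
\gi(E_\alpha(f))\le\gi\{|x|\le\rho\}+\frac1\rho\int_{E_\alpha(f)}|x|\,d\gi
\lesssim\frac{\rho^n}{\sqrt\alpha}+\frac1{\alpha\rho}\lesssim\frac1{\alpha\rho},
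\]
which proves \eqref{log}.

For the sharpness we use essentially the example of \cite[Section 9]{BCCS}. Let $r\ge1$ and $z=(r,0,\dots,0)$. Take $f\ge0$ with $\|f\|_1=1$, supported in the ball of radius $1$ centered at $e^{2B^*}z$, and set
\[
S=\{x\in\R^n\colon r-1/r<x_1<r,\ \ x_2^2+\dots+x_n^2<1\}.
\]
In $S$ one has $|R(x)-r^2/2|\le1$, so $\gi(S)\simeq e^{r^2/2}/r$. If $x\in S$ and $u\in\operatorname{supp}f$, then $|u-e^{2B^*}x|\lesssim1$, and \eqref{dual} gives $M_2(x,u)\simeq e^{R(u)-r^2/2}$. Hence $\cH_2f>c_0e^{-r^2/2}$ in $S$, for some $c_0=c_0(n,Q,B)>0$. Given a small $\alpha$, choose $r$ so that $c_0e^{-r^2/2}=\alpha$. Then $S\subset E_\alpha(f)$ and
\[
\gi(S)\simeq\frac1{\alpha\sqrt{\log(1/\alpha)}}. \qedhere
\]
\end{proof}

\end{document}
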